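# Dimension-free $L^p$ and weak $(1,1)$ estimates for degenerate Ornstein–Uhlenbeck operators, with sharp dependence on the step

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bramanti, Cupini, Lanconelli and Priola proved global $L^p$ and weak $(1,1)$ estimates for hypoelliptic Ornstein–Uhlenbeck operators, with constants depending on the dimension and on the coefficients. We show that the leading constant can be taken to depend only on $p$ and on the step $m$ of the operator. Its optimal order is $m$ for the weak $(1,1)$ estimate and for $1<p\le2$, and $m^{2-2/p}$ for $p\ge 2$. We also characterize the drift matrices for which the normalized parabolic estimate holds on all of space-time without a lower-order term.

## 1. Introduction

Let $A,B$ be real $N\times N$ matrices, with $A\ne0$ symmetric and positive semidefinite. Put
$$\mathcal A=\Delta_A+Y_0,\qquad \Delta_A=\operatorname{tr}(AD^2),\qquad Y_0=\langle x,B\nabla\rangle,\qquad L=\mathcal A-\partial_t .$$
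We estimate the Hessian in the diffusive directions together with its trace:
$$D_A^2u=A^{1/2}(D^2u)A^{1/2},\qquad \mathcal Du=(D_A^2u,\ \Delta_Au).$$
Functions are real, and tensors carry the Hilbert–Schmidt norm. We write $\|g\|_{p,\infty}=\sup_{\alpha>0}\alpha|\{|g|>\alpha\}|^{1/p}$ and $p'=p/(p-1)$. Throughout, **$C$ and $c$ are positive absolute constants, and $C_p$ depends only on $p$.**

The *step* $m$ is the least positive integer such that
$$\operatorname{Ran}\big((B^T)^mA\big)\subset\sum_{k=0}^{m-1}\operatorname{Ran}\big((B^T)^kA\big).$$
The operator $\mathcal A$ is hypoelliptic exactly when this sum is $\mathbb R^N$. In that case $m$ is the number of diagonal blocks in the normal form of [LP], which is $r+1$ in the notation of [BCLP].

### Known results

Suppose that $\mathcal A$ is hypoelliptic and $A=\operatorname{diag}(A_0,0)$, where $A_0$ is $p_0\times p_0$ and $\nu I\le A_0\le\nu^{-1}I$. The main theorem of [BCLP] states that, for $1<p<\infty$ and $i,j\le p_0$,
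$$\|\partial_{ij}u\|_p+\|Y_0u\|_p\le c(p,N,p_0,B,\nu)\,\big(\|\mathcal Au\|_p+\|u\|_p\big),\tag{1}$$
together with a weak $(1,1)$ version. It is derived from an estimate for $L$ on a strip of bounded time length.

Later work treats variable coefficients [BCLP2, DY, BB], regularity in the degenerate directions [CZ, HMP], and mixed norms for the kinetic operator [DY, H]. The constants in these papers depend on the dimension. For dilation-invariant operators, the estimate holds on $\mathbb R^{N+1}$ without a lower-order term [F]; see also [H].

The closest results on the size of the constants are the following.

- Krylov and Priola [KP] obtained dimension-free $L^p$ estimates for the heat equation.
- Marino, Menozzi and Priola [MMP] showed that adding $\operatorname{tr}(S(t)D^2)$ with $S(t)\ge0$ does not increase the parabolic constant of [BCLP]. That constant still depends on $N$ and $B$.
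- Ouyang, Spector and Stockdale [OSS] proved a dimension-free weak $(1,1)$ bound for the Euclidean Riesz transform.

To my knowledge, no version of (1) with a leading constant uniform in $N$ and $B$ was known, and the dependence on the step had not been determined.

### New results

Set
$$\gamma(p)=\max\{1,\ 2-2/p\}.$$

**Theorem 1.** For every pair $(A,B)$ there is $\omega=\omega(A,B)<\infty$ such that, for all $u\in C_c^\infty(\mathbb R^N)$ and $1<p<\infty$,
$$\|\mathcal Du\|_p\le C_p\,m^{\gamma(p)}\big(\|\mathcal Au\|_p+\omega\|u\|_p\big),$$
$$\|\mathcal Du\|_{1,\infty}\le C\,m\,\big(\|\mathcal Au\|_1+\omega\|u\|_1\big).$$
The same estimates hold on $\mathbb R^{N+1}$ with $L$ in place of $\mathcal A$.

Since $Y_0u=\mathcal Au-\Delta_Au$, the function $Y_0u$ obeys the two displayed bounds as well. In the setting of (1) we have $|\partial_{ij}u|\le\nu^{-1}|D^2_Au|$.

The power of $m$ is optimal for every $p$, including the endpoint $p=1$, whatever lower-order term is allowed.

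**Theorem 2.** Let $m\ge2$, and let $\mathcal K_m=\partial_1^2+\sum_{j=1}^{m-1}x_j\partial_{j+1}$ on $\mathbb R^m$. This operator has step $m$. If $1\le p<\infty$ and
$$\|\partial_1^2u\|_{p,\infty}\le M\|\mathcal K_mu\|_p+M'\|u\|_p\qquad\text{for all }u\in C_c^\infty(\mathbb R^m),$$
then $M\ge c\,m^{\gamma(p)}$.

In the next result the lower-order term is explicit, and no constant depends on $A$. Let $d$ be the degree of the minimal polynomial of $B$, so that $m\le d\le N$. Put
$$b=\operatorname{tr}B,\qquad \beta=\max\big(\{0\}\cup\{\operatorname{Re}z:z\in\operatorname{spec}B\}\big).$$

**Theorem 3.** Let $1<p<\infty$.

(a) For all $U\in C_c^\infty(\mathbb R^{N+1})$,
$$\|\mathcal DU\|_p\le C_p\,d^{\gamma(p)}\big(\|(L+b/p)U\|_p+\beta\|U\|_p\big),$$
$$\|\mathcal DU\|_{1,\infty}\le C\,d\,\big(\|LU\|_1+(\beta+|b|)\|U\|_1\big).$$
The same estimates hold on $\mathbb R^N$ with $\mathcal A$ in place of $L$.

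(b) Let $\mathcal A$ be hypoelliptic. An estimate $\|D_A^2U\|_p\le M\|(L+b/p)U\|_p$ holds on $C_c^\infty(\mathbb R^{N+1})$ for some finite $M$ if and only if $\beta=0$.

The shift $b/p$ is the one for which $Y_0+b/p$ generates isometries of $L^p$. If $\operatorname{tr}B=0$, part (b) says that the strip estimate of [BCLP] extends to $\mathbb R^{N+1}$ exactly when $\operatorname{spec}B\subset i\mathbb R$. Neither homogeneity nor nilpotency is needed.

For example, every operator $\Delta_v+v\cdot\nabla_x+(B_1x+B_2v)\cdot\nabla_v$ on $\mathbb R^{2n}$ has $m=2$. The operators $\Delta_v+v\cdot\nabla_x$ and $\Delta_v+v\cdot\nabla_x-x\cdot\nabla_v$ have $d=2$ and $\beta=b=0$. For these two, all the estimates hold uniformly in $n$ with no lower-order term.

The proofs give $C_p\le C/(p-1)$ for $p\le2$ and $C_p\le Cp^{7/2}$ for $p\ge2$. I do not claim that the growth as $p\to\infty$ is optimal.

All the upper bounds follow from one result on heat equations with degenerate measurable coefficients.

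**Theorem 4.** Let $a,\sigma:[0,T]\to\mathbb R^{N\times N}$ be bounded and Borel, with $a$ symmetric, and put $\Sigma_{t,s}=\int_t^sa(\tau)\,d\tau$. Assume that for some $K\ge1$,
$$\sigma(t)\sigma(t)^T\le a(t),\qquad (s-t)\,\sigma(t)\sigma(t)^T\le K\,\Sigma_{t,s}\qquad(0\le t\le s\le T).\tag{2}$$
Put
$$\mathcal L=-\partial_t-\operatorname{tr}(a(t)D^2),\qquad \nabla_t=\sigma(t)^T\nabla,\qquad \mathcal D_t=(\nabla_t^2,\operatorname{tr}\nabla_t^2).$$
Then, for $v\in C_c^\infty((0,T)\times\mathbb R^N)$ and $1<p<\infty$,
$$\|\mathcal D_tv\|_{1,\infty}\le2\sqrt{2K}\,\|\mathcal Lv\|_1,\qquad \|\mathcal D_tv\|_p\le C_pK^{\gamma(p)/2}\|\mathcal Lv\|_p .$$

Section 2 proves Theorem 4 for $p\le2$, by a degenerate parabolic version of the obstacle decomposition of [OSS]. Duality is not available for $p>2$, and indeed the optimal exponent is different there. Section 3 treats that range, and its main step is Lemma 8. Section 4 deduces Theorems 1 and 3(a), and Section 5 proves the lower bounds.

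## 2. Proof of Theorem 4 for $p\le 2$

For a matrix $\Sigma\ge0$, let $\Gamma_\Sigma$ be convolution with the centered Gaussian measure of covariance $\Sigma$. Put
$$P_{t,s}=\Gamma_{2\Sigma_{t,s}},\qquad Gf(t)=\int_t^TP_{t,s}f(s)\,ds .$$
Taking the Fourier transform in $x$ shows that $v=G\mathcal Lv$. The operator $G$ preserves positivity, and $\|G^j\|\le T^j/j!$ on every $L^p((0,T)\times\mathbb R^N)$.

**The $L^2$ bound.** Fix $\xi$ and consider the kernel
$$k(t,s)=|\sigma(t)^T\xi|^2\,e^{-\langle\Sigma_{t,s}\xi,\xi\rangle}\,\mathbf 1_{t<s}.$$
The first condition in (2) gives $\int k(t,s)\,dt\le1$. The second gives $\int k(t,s)\,ds\le K$. The symbol of $\mathcal D_t$ has norm $\sqrt2\,|\sigma(t)^T\xi|^2$. Schur's test and Plancherel's theorem therefore yield
$$\|\mathcal D_tGf\|_2\le\sqrt{2K}\,\|f\|_2\qquad(f\in L^2).\tag{3}$$

We also have
$$\langle f,Gf\rangle\ge0\qquad(f\in L^2).\tag{4}$$
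Indeed, $w=Gf$ satisfies $-\partial_t\hat w+\langle a\xi,\xi\rangle\hat w=\hat f$ and $\hat w(T)=0$. Hence
$$\operatorname{Re}\int_0^T\hat f\,\overline{\hat w}\,dt=\tfrac12|\hat w(0)|^2+\int_0^T\langle a\xi,\xi\rangle|\hat w|^2\,dt\ge0 .$$

**Lemma 5.** Let $0\le f\in L^1\cap L^2$ and $\lambda>0$. There is a function $\mu$ with $0\le\mu\le\lambda$ and $\|\mu\|_1\le\|f\|_1$ such that $w=G(f-\mu)$ is nonnegative and $\mu=\lambda$ a.e. on $\{w>0\}$.

*Proof.* For $k\in\mathbb N$, solve in $L^1\cap L^2$ the equation
$$w_k=G(f-\mu_k),\qquad \mu_k=\min\{k(w_k)_+,\lambda\}.$$
A solution exists because the $j$-th iterate of the fixed-point map has Lipschitz constant at most $(kT)^j/j!$.

Let $G_k$ be defined like $G$, with $e^{-k(s-t)}P_{t,s}$ in place of $P_{t,s}$. Then $G=G_k(I+kG)$, so
$$w_k=G_k(f-\mu_k+kw_k)\ge-k\,G_k(w_k)_- .$$
Thus $(w_k)_-\le kG(w_k)_-$, and iteration gives $w_k\ge0$.

Since $P_{t,s}$ preserves integrals, $\int_t^T\!\int(f-\mu_k)=\int w_k(t,x)\,dx\ge0$ for a.e. $t$. Hence $\|\mu_k\|_1\le\|f\|_1$ and $\|\mu_k\|_2^2\le\lambda\|f\|_1$. Along a subsequence, $\mu_k\rightharpoonup\mu$ and $w_k\rightharpoonup w=G(f-\mu)$ in $L^2$. The limits satisfy $0\le\mu\le\lambda$, $\|\mu\|_1\le\|f\|_1$ and $w\ge0$.

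Where $\mu_k<\lambda$ we have $w_k=\mu_k/k$. Therefore
$$\lambda\|w_k\|_1-\langle f,w_k\rangle+\langle f-\mu_k,G(f-\mu_k)\rangle=\int(\lambda-\mu_k)w_k\le\frac{\lambda\|f\|_1}{k}.$$
Each term on the left is lower semicontinuous under weak $L^2$ convergence; for the third term this follows from (4). So $\int(\lambda-\mu)w\le0$. The integrand is nonnegative, and hence vanishes a.e. ∎

In Lemma 5 we have $|\{w>0\}|\le\|f\|_1/\lambda$. Moreover,
$$\mathcal D_tw=0\quad\text{a.e. on }\{w=0\}.\tag{5}$$
To see this, note that $w(t)$ and $\nabla_t^2w(t)$ belong to $L^2(\mathbb R^N)$ for a.e. $t$, by (3). By Plancherel's theorem, so does $\nabla_tw(t)$. If a function $h$ and a directional derivative $\partial_eh$ belong to $L^2$, then $h$ is absolutely continuous on almost every line parallel to $e$. Consequently $\partial_eh=0$ a.e. on $\{h=0\}$. Applying this twice proves (5).

Now let $f\in L^1\cap L^2$. Apply Lemma 5 to $f_+$ and $f_-$, and let $\mu$ be the difference of the two resulting functions. Then $\|\mu\|_2^2\le\lambda\|f\|_1$. By (5), $\mathcal D_tGf=\mathcal D_tG\mu$ outside a set of measure at most $\|f\|_1/\lambda$. By (3) and Chebyshev's inequality,
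$$|\{|\mathcal D_tGf|>\alpha\}|\le\Big(\frac1\lambda+\frac{2K\lambda}{\alpha^2}\Big)\|f\|_1 .$$
The choice $\lambda=\alpha/\sqrt{2K}$ gives the weak $(1,1)$ estimate. Marcinkiewicz interpolation with (3), followed by Riesz–Thorin interpolation for $3/2\le p\le2$, gives
$$\|\mathcal D_tv\|_p\le\frac{C\sqrt K}{p-1}\,\|\mathcal Lv\|_p\qquad(1<p\le2).\tag{6}$$

## 3. Proof of Theorem 4 for $p>2$

In this section $p>2$ and $q=p/2$, so that $q'=p/(p-2)$. We factor
$$P_{t,s}=Q_{t,s}^2,\qquad Q_{t,s}=\Gamma_{\Sigma_{t,s}},$$
and place one derivative on each factor.

### 3.1. Two Gaussian facts

Both parts of the next lemma are classical. The proof of (b) is Rota's argument; see [S].

**Lemma 6.** (a) If $SS^T\le\Sigma$, then for vector-valued Schwartz functions $g$,
$$|(S^T\nabla)^2\Gamma_\Sigma g|^2\le2\,\Gamma_\Sigma(|g|^2).$$

(b) Let $r\mapsto\Sigma_r$ be continuous and nondecreasing, with $\Sigma_0=0$. For lower semicontinuous $g\ge0$ and $1<\kappa<\infty$,
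$$\Big\|\sup_r\Gamma_{\Sigma_r}g\Big\|_\kappa\le\kappa'\|g\|_\kappa .$$

*Proof.* (a) Let $\zeta$ be a standard Gaussian vector. Integration by parts gives
$$(S^T\nabla)_i(S^T\nabla)_j\Gamma_{SS^T}g(x)=E[(\zeta_i\zeta_j-\delta_{ij})\,g(x+S\zeta)].$$
The variables $\zeta_i\zeta_j$ for $i<j$ and $(\zeta_i^2-1)/\sqrt2$ are orthonormal. So Bessel's inequality proves the case $\Sigma=SS^T$. For the general case, apply $\Gamma_{\Sigma-SS^T}$ and Jensen's inequality.

(b) By lower semicontinuity and monotone convergence, it suffices to consider finitely many $r\in[0,R]$. Let $\zeta_r$ be a centered Gaussian process with independent increments and covariance $\Sigma_r/2$. For fixed $z$, put
$$M_r(z)=(\Gamma_{\Sigma_r/2}\,g)(z-\zeta_R+\zeta_r).$$
This is the conditional expectation of $g(z-\zeta_R)$ given the increments of $\zeta$ on $[r,R]$. Doob's inequality, integrated in $z$, gives
$$E\int\sup_rM_r(z)^\kappa\,dz\le(\kappa')^\kappa\|g\|_\kappa^\kappa.$$
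Since $\Gamma_{\Sigma_r}g(x)=E\,M_r(x+\zeta_R)$, Jensen's inequality and translation invariance finish the proof. ∎

### 3.2. Reduction to a square function

The next proof follows the Littlewood–Paley method of [S].

**Lemma 7.** Let $S$ be a constant matrix and $\partial=S^T\nabla$. Let $(\Sigma_r)_{0\le r\le R}$ be as in Lemma 6(b), with $\Sigma_r\ge rSS^T$. Let $(\phi_r)$ be a measurable family of vector-valued functions, bounded in the Schwartz space. Then
$$\Big\|\int_0^R\partial\,\Gamma_{\Sigma_r}\phi_r\,dr\Big\|_p\le3p^2\,\|\Phi\|_p,\qquad\text{where }\Phi=\Big(\int_0^R|\phi_r|^2dr\Big)^{1/2}.$$

*Proof.* We may assume $S\neq0$. Then $H_\rho=\Gamma_{\rho SS^T}$ tends strongly to $0$ on $L^p$ as $\rho\to\infty$. Let $h$ be the integral to be estimated, and put $h_\rho=H_\rho h$. Differentiating $\|h_\rho\|_p^p$ in $\rho$ and integrating by parts in $x$ gives
$$\|h\|_p^p\le\frac{p(p-1)}2\int_0^\infty\!\!\int|h_\rho|^{p-2}|\partial h_\rho|^2\,dx\,d\rho.\tag{7}$$
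We have $\rho SS^T+\Sigma_r\ge(\rho+r)SS^T$. Lemma 6(a), applied with $\sqrt{\rho+r}\,S$, gives
$$|\partial h_\rho|\le\sqrt2\int_0^R\frac{\big(H_\rho\Gamma_{\Sigma_r}|\phi_r|^2\big)^{1/2}}{\rho+r}\,dr .$$
Recall that
$$\int_0^\infty\frac{(\rho/r)^{1/2}}{\rho+r}\,dr=\int_0^\infty\frac{(r/\rho)^{1/2}}{\rho+r}\,d\rho=\pi .$$
By the Cauchy–Schwarz inequality,
$$|\partial h_\rho|^2\le2\pi\int_0^R\frac{(r/\rho)^{1/2}}{\rho+r}\,H_\rho\Gamma_{\Sigma_r}|\phi_r|^2\,dr .$$
Insert this in (7), move the two symmetric convolutions onto $|h_\rho|^{p-2}$, and integrate in $\rho$. With $h^*=\sup_\rho H_\rho|h|$, we obtain
$$\|h\|_p^p\le\pi^2p^2\int\Psi\,\Phi^2\,dx,\qquad \Psi=\sup_r\Gamma_{\Sigma_r}\Big(\sup_\rho H_\rho\big((h^*)^{p-2}\big)\Big).$$
Since $(p-2)q'=p$, three applications of Lemma 6(b) give
$$\|\Psi\|_{q'}\le q^2(p')^{p-2}\|h\|_p^{p-2}\le e\,q^2\|h\|_p^{p-2}.$$
Hölder's inequality now yields $\|h\|_p^2\le e\pi^2p^2q^2\|\Phi\|_p^2\le9p^4\|\Phi\|_p^2$. ∎

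Let $f=\mathcal Lv$, and define
$$Z(t,x)=\int_t^T|\nabla_tQ_{t,s}f(s)(x)|^2\,ds .$$
For fixed $t$ we have $\nabla_t^2v(t)=\int_t^T\nabla_tQ_{t,s}\big(\nabla_tQ_{t,s}f(s)\big)\,ds$. By (2), Lemma 7 applies with $S=\sigma(t)/\sqrt K$ and $\Sigma_r=\Sigma_{t,t+r}$. Taking $p$-th powers and integrating in $t$, we get
$$\|\nabla_t^2v\|_p\le3p^2\sqrt K\,\|Z\|_q^{1/2}.\tag{8}$$

### 3.3. The square function estimate

For the heat equation, a bound of $\|Z\|_q$ by $\|f\|_p^2$ is Krylov's parabolic Littlewood–Paley inequality [K]. We need it under (2) alone, free of the dimension, and with the exact power of $K$.

**Lemma 8.** $\ \|Z\|_q\le8p\,K^{1-2/p}\,\|f\|_p^2$.

*Proof.* Let $g\ge0$ be continuous with compact support in $[0,T]\times\mathbb R^N$. Let $W$ be a Brownian motion with filtration $(\mathcal F_t)$, and put
$$X_t=x+\int_0^ta(\tau)^{1/2}dW_\tau,\qquad w_t=g(t,X_t).$$
For each $t$ and each $h\ge0$ we have $\int E\,h(X_t)\,dx=\int h\,dx$.

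*Step 1: a conditional form of (2).* Fix $x$ and $s\in(0,T]$. For $t\le s$ define
$$F_t=(Q_{t,s}f(s))(X_t),\qquad V_t=(\nabla Q_{t,s}f(s))(X_t).$$
These are the conditional expectations, given $\mathcal F_t$, of $f(s,X_s)$ and $\nabla f(s,X_s)$. In particular they are bounded martingales. Put
$$z_t=|\sigma(t)^TV_t|^2,\qquad y_t=\langle a(t)V_t,V_t\rangle .$$
Then $z_t\le y_t$, and Itô's formula gives $d\langle F\rangle_t=y_t\,dt$.

For $\tau\ge t$, Jensen's inequality gives $E[y_\tau\mid\mathcal F_t]\ge\langle a(\tau)V_t,V_t\rangle$. So (2) implies
$$h\,z_t\le K\,E\Big[\int_t^{t+h}y_\tau\,d\tau\,\Big|\,\mathcal F_t\Big]\qquad(0<h\le s-t).$$
Integrating in $h$ over $(0,s-t)$, we find
$$z_t\le\frac{2K}{(s-t)^2}\,E\Big[\int_t^s(s-\tau)\,y_\tau\,d\tau\,\Big|\,\mathcal F_t\Big].\tag{9}$$

*Step 2: an adapted threshold.* Inequality (9) costs a factor $K$, so we use it only on the part of $w$ above a threshold. Define the threshold $\lambda$ pathwise on $[0,s)$ by
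$$\lambda_\tau=2K(s-\tau)\int_0^\tau\frac{(w_t-\lambda_t)_+}{(s-t)^2}\,dt.\tag{10}$$
On compact subintervals of $[0,s)$ this is a Volterra equation with Lipschitz nonlinearity. Picard iteration gives a unique solution. It is continuous, nonnegative, adapted, and jointly measurable in all parameters. Put $\Lambda(s)=\sup_{\tau<s}\lambda_\tau$.

Since $(w_t-\lambda_t)_+$ is $\mathcal F_t$-measurable, (9), Fubini's theorem and (10) give
$$E\int_0^sz_t(w_t-\lambda_t)_+\,dt\le E\int_0^sy_\tau\lambda_\tau\,d\tau .$$
Also $z_tw_t\le y_t\lambda_t+z_t(w_t-\lambda_t)_+$. Hence
$$E\int_0^sz_tw_t\,dt\le2E\int_0^sy_t\lambda_t\,dt .$$

For $\ell>0$, let $\theta$ be the first time at which $\lambda_t\ge\ell$, with $\theta=s$ if there is no such time. Optional stopping gives
$$E\int_0^sy_t\mathbf 1_{\lambda_t\ge\ell}\,dt\le E\int_\theta^sy_t\,dt=E\big[(F_s^2-F_\theta^2)\mathbf 1_{\theta<s}\big]\le E\big[F_s^2\,\mathbf 1_{\Lambda(s)\ge\ell}\big].$$
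Integrating in $\ell$, we conclude that
$$E\int_0^sz_tw_t\,dt\le2E\big[f(s,X_s)^2\Lambda(s)\big].\tag{11}$$

*Step 3: a pathwise bound for $\Lambda$.* Extend $w$ by zero outside $[0,T]$, and let
$$\mathcal M\varphi(s)=\sup_{h>0}\frac1h\int_{s-h}^s\varphi(t)\,dt.$$
We claim that, for every $\ell>0$,
$$\Lambda(s)\le\ell+4K\,\mathcal M[(w-\ell)_+](s).\tag{12}$$
Suppose that $\lambda_\tau>\ell$. Since $\lambda_0=0$, there is a last time $\tau_0<\tau$ with $\lambda_{\tau_0}=\ell$. Put $\delta=s-\tau$. By (10),
$$\begin{aligned}\lambda_\tau&=\frac{s-\tau}{s-\tau_0}\,\ell+2K\delta\int_{\tau_0}^\tau\frac{(w_t-\lambda_t)_+}{(s-t)^2}\,dt\\&\le\ell+2K\int_0^\infty\min\Big\{\frac1\delta,\frac\delta{r^2}\Big\}(w_{s-r}-\ell)_+\,dr .\end{aligned}$$
The last kernel is nonincreasing in $r$ and has integral $2$. This proves (12).

The one-sided maximal operator $\mathcal M$ has weak $(1,1)$ constant $1$. Thus, on each path,
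$$|\{s\in(0,T]:\Lambda(s)>2\ell\}|\le\frac{4K}\ell\int_0^T(w_t-\ell)_+\,dt .$$
Multiply by $2^{q'}q'\ell^{q'-1}$ and integrate in $\ell$. Since $q'\int_0^w\ell^{q'-2}(w-\ell)\,d\ell=(q-1)w^{q'}$, we get
$$\int_0^T\Lambda(s)^{q'}ds\le2^{q'}\cdot4K(q-1)\int_0^Tw_t^{q'}dt.\tag{13}$$

*Step 4: conclusion.* Integrate (11) in $s$ and $x$. The left side becomes $\iint Zg\,dx\,dt$. On the right side, apply Hölder's inequality with respect to $ds\,dx\,dP$, and then (13). This gives
$$\iint Zg\,dx\,dt\le4\big(4K(q-1)\big)^{1/q'}\|f\|_p^2\,\|g\|_{q'} .$$
Since $1/q'=1-2/p$ and $4(q-1)\le2p$, the lemma follows by duality. ∎

Combining (8) with Lemma 8 gives
$$\|\nabla_t^2v\|_p\le9p^{5/2}K^{1-1/p}\|\mathcal Lv\|_p.\tag{14}$$

### 3.4. The trace

The pointwise bound for the trace loses a dimensional factor, so we argue by duality. Let $S\ne0$ be a constant matrix, $\partial=S^T\nabla$ and $\Delta'=\operatorname{tr}\partial^2$.

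Apply (6), with exponent $p'$ and with $\sigma=S$, $a=SS^T$, $K=1$, to $\psi(t/T)\varphi(x)$, where $0\ne\psi\in C_c^\infty(0,1)$. Letting $T\to\infty$ gives $\|\partial^2\varphi\|_{p'}\le Cp\|\Delta'\varphi\|_{p'}$. Hence, for $h,\varphi\in C_c^\infty(\mathbb R^N)$,
$$|\langle\Delta'h,\Delta'\varphi\rangle|=|\langle\partial^2h,\partial^2\varphi\rangle|\le Cp\,\|\partial^2h\|_p\|\Delta'\varphi\|_{p'} .$$
The functions $\Delta'\varphi$ are dense in $L^{p'}$. Indeed, if $g\in L^p$ and $\Delta'g=0$, then $g=\Gamma_{\rho SS^T}g\to0$ as $\rho\to\infty$. Therefore
$$\|\Delta'h\|_p\le Cp\,\|\partial^2h\|_p.$$
Use this for each $t$ with $S=\sigma(t)$, and combine it with (14). This completes the proof of Theorem 4. ∎

## 4. Proofs of Theorems 1 and 3(a)

Let $K(T)$ be the least $K\ge1$ such that
$$t\,|\phi(0)|^2\le K\int_0^t|\phi(s)|^2ds\qquad(0<t\le T)\tag{15}$$
for all functions $\phi(s)=A^{1/2}e^{-sB}\xi$ with $\xi\in\mathbb R^N$.

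**Lemma 9.** (a) $K(T)\le2m^2$ for all sufficiently small $T$.

(b) $K(T)\le4e^4d^2e^{2\beta T}$ for all $T>0$.

*Proof.* (a) By the definition of $m$, there are matrices $R_k$ with $A^{1/2}(-B)^m=\sum_{k<m}R_kA^{1/2}(-B)^k$. So $\phi_t(s)=\phi(ts)$ solves
$$\phi_t^{(m)}=\sum_{k<m}t^{m-k}R_k\,\phi_t^{(k)}.$$
Let $\Pi$ be the Taylor polynomial of $\phi_t$ at $0$ of order $m-1$. Gronwall's inequality and the equivalence of norms in finite dimension give
$$\|\phi_t-\Pi\|_{L^2(0,1)}\le O(t)\,\|\Pi\|_{L^2(0,1)}\qquad(t\to0),$$
uniformly in $\xi$. The $k$-th orthonormal Legendre polynomial on $[0,1]$ has square $2k+1$ at $0$, and $\sum_{k<m}(2k+1)=m^2$. Hence
$$|\phi(0)|^2=|\Pi(0)|^2\le m^2\|\Pi\|_{L^2(0,1)}^2\le m^2(1+O(t))\,\frac1t\int_0^t|\phi|^2 .$$

(b) We average a discrete inequality, following a method used for exponential sums by Kós and Erdélyi; see [E]. Replacing $B$ by $B-\beta I$ multiplies $\phi(s)$ by $e^{\beta s}$, so it suffices to treat $\beta=0$.

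By Halász's lemma [BKS, Lemma 7], there is a polynomial $h$ of degree at most $d$ with $h(0)=1$, $h(1)=0$ and $|h|\le1+2/d$ on the closed unit disc. Let $z_1,\dots,z_d$ be the roots of the minimal polynomial of $B$, with multiplicity. For $\delta>0$ put
$$H(\zeta)=\prod_{j=1}^dh(e^{\delta z_j}\zeta)=1+\sum_{k=1}^{d^2}c_k\zeta^k .$$
Since $\operatorname{Re}z_j\le0$, we have $|H|\le e^2$ on the unit circle, and so $\sum|c_k|^2\le e^4$. The entire function $z\mapsto H(e^{-\delta z})$ is divisible by the minimal polynomial, so $H(e^{-\delta B})=0$. It follows that $\phi(0)=-\sum_kc_k\phi(k\delta)$, and hence
$$|\phi(0)|^2\le e^4\sum_{k=1}^{d^2}|\phi(k\delta)|^2 .$$
Average over $\delta\in[\eta,2\eta]$, where $\eta=t/(2d^2)$:
$$|\phi(0)|^2\le\frac{e^4}\eta\sum_{k=1}^{d^2}\frac1k\int_{k\eta}^{2k\eta}|\phi|^2\le\frac{2e^4}{\eta}\int_0^t|\phi|^2 .$$
The last step uses $\sum_{x/2\le k\le x}1/k\le2$ for all $x>0$. ∎

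We remove the drift by the standard change of variables (see [DL, MMP]). Put
$$v(t,y)=e^{bt/p}\,U(e^{tB^T}y,-t),\qquad\sigma(t)=e^{-tB^T}A^{1/2},\qquad a=\sigma\sigma^T.\tag{16}$$
The map $U\mapsto v$ is an isometry of $L^p(\mathbb R^{N+1})$. By the chain rule, it sends $\mathcal DU$ to $\mathcal D_tv$ and $(L+b/p)U$ to $-\mathcal Lv$. Moreover,
$$\sigma(t+s)^T\xi=A^{1/2}e^{-sB}(e^{-tB}\xi).$$
By (15), condition (2) therefore holds with $K=K(T)$ on every time interval of length $T$. If $U$ is supported in an open time slab of length $T$, Theorem 4 gives
$$\|\mathcal DU\|_p\le C_pK(T)^{\gamma(p)/2}\|(L+b/p)U\|_p.$$

For the weak estimate, omit the factor $e^{bt/p}$ in (16). If $T|b|\le1$, the Jacobian $e^{bt}$ varies by a factor of at most $e$ on the slab. For such $T$ we get
$$\|\mathcal DU\|_{1,\infty}\le CK(T)^{1/2}\|LU\|_1.$$

Now fix $\psi\in C_c^\infty(0,1)$ with $0\le\psi\le1$ and $\psi=1$ on $[\frac14,\frac34]$. Put $\psi_k(t)=\psi(t/T-k/2)$ for $k\in\mathbb Z$. The sets $\{\psi_k=1\}$ cover $\mathbb R$, each point lies in at most two supports, and $|\psi_k'|\le C/T$. Apply the slab estimates to $\psi_kU$, and sum the $p$-th powers or the measures of the level sets. For every $U\in C_c^\infty(\mathbb R^{N+1})$ we obtain
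$$\|\mathcal DU\|_p\le C_pK(T)^{\gamma(p)/2}\big(\|(L+b/p)U\|_p+T^{-1}\|U\|_p\big),\tag{17}$$
$$\|\mathcal DU\|_{1,\infty}\le CK(T)^{1/2}\big(\|LU\|_1+T^{-1}\|U\|_1\big)\qquad\text{if }T|b|\le1.\tag{18}$$
Applying the slab estimates to $\psi_0(t)u(x)$ gives (17) and (18) on $\mathbb R^N$, with $\mathcal A$ in place of $L$.

For Theorem 1, choose $T$ as in Lemma 9(a) with $T|b|\le1$, and take $\omega=T^{-1}+|b|$.

For Theorem 3(a), use Lemma 9(b). Take $T^{-1}=\beta+\varepsilon$ in (17) and $T^{-1}=\beta+|b|+\varepsilon$ in (18), and let $\varepsilon\to0$. ∎

**Remark.** Condition (2) is preserved when $a$ increases. So the parabolic upper bounds hold, with the same constants, for $L+\operatorname{tr}(S(t)D^2)$, where $S(t)\ge0$ is Borel and locally bounded. This gives the Hessian estimate of [MMP] with the constants of the present paper.

## 5. Lower bounds

In this section $\sigma$ and $a$ are as in (16).

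**Lemma 10.** Let $1\le p<\infty$, and suppose that $\|\operatorname{tr}\nabla_t^2v\|_{p,\infty}\le M\|\mathcal Lv\|_p$ for all $v\in C_c^\infty(\mathbb R^{1+N})$. Take finitely many $\xi_j\in\mathbb R^N$ and $g_j\in C_c^\infty(\mathbb R)$, and put $\alpha_j(t)=|\sigma(t)^T\xi_j|^2$. Let $\theta_j$ be independent and uniform on $[0,2\pi]$. Then, with respect to $dt\,dP$,
$$\Big\|\sum_j\alpha_jg_j\cos\theta_j\Big\|_{p,\infty}\le2M\,\Big\|\sum_j(\alpha_jg_j-g_j')\cos\theta_j\Big\|_p .$$

*Proof.* Choose $\chi\in C_c^\infty(\mathbb R^N)$ equal to $1$ near $[0,1]^N$, with $\|\chi\|_p\le2$. Put
$$v(t,y)=\chi(y/R)\sum_jg_j(t)\cos(\xi_j\cdot y+\theta_j).$$
For $y\in[0,R]^N$ we have $\operatorname{tr}\nabla_t^2v=-\sum_j\alpha_jg_j\cos(\xi_j\cdot y+\theta_j)$. On the whole space,
$$\mathcal Lv=\chi(y/R)\sum_j(\alpha_jg_j-g_j')\cos(\xi_j\cdot y+\theta_j)+\mathcal E,$$
where $\|\mathcal E\|_p=O(R^{N/p-1})$ uniformly in $\theta$.

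For fixed $\ell>0$, average over $\theta$ the inequality
$$\ell^p\,|\{|\operatorname{tr}\nabla_t^2v|>\ell\}|\le M^p\|\mathcal Lv\|_p^p.$$
For each $y$, the phases $\xi_j\cdot y+\theta_j$ are independent and uniform modulo $2\pi$. Divide by $R^N$ and let $R\to\infty$. ∎

Below, $\eta\in C_c^\infty(\mathbb R)$ is a fixed function equal to $1$ on $[-1,1]$.

### Proof of Theorem 3(b)

Sufficiency is part (a). Suppose that the estimate holds and that $\beta>0$. By (16), the hypothesis of Lemma 10 holds with constant $\sqrt NM$.

Let $\xi\neq0$ be the real or imaginary part of an eigenvector of $B$ whose eigenvalue has positive real part. Then $\alpha(t)=|A^{1/2}e^{-tB}\xi|^2$ is integrable at $+\infty$. By hypoellipticity, $\alpha$ is not identically zero.

The function $g_0(t)=\exp(-\int_t^\infty\alpha)$ satisfies $0<g_0\le1$ and $g_0'=\alpha g_0$. Apply Lemma 10 to the single function $g(t)=\eta(t/R)g_0(t)$. The right side is $O(R^{1/p-1})$, which tends to $0$ as $R\to\infty$. The left side stays bounded away from $0$. This is a contradiction. ∎

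### Proof of Theorem 2

*Reduction to a parabolic estimate.* Apply the hypothesis to $u(\rho x_1,\rho^3x_2,\dots,\rho^{2m-1}x_m)$ and let $\rho\to\infty$. This shows that we may take $M'=0$.

Put $n=m-1$. Given $U\in C_c^\infty(\mathbb R^{n+1})$, apply the estimate to
$$u(x)=U(x_1,\dots,x_{n-1},\,x_n-R,\,-x_m/R).$$
In the variables of $U$, the operator $\mathcal K_m$ becomes $\mathcal K_n-(1+x_n/R)\partial_t$, where $\mathcal K_1=\partial_1^2$. The constant Jacobian cancels. Letting $R\to\infty$ gives
$$\|\partial_1^2U\|_{p,\infty}\le M\|(\mathcal K_n-\partial_t)U\|_p .$$

For $\mathcal K_n$ we have $b=0$, so the change of variables (16) preserves measure, and Lemma 10 applies. Here
$$|\sigma(t)^T\xi|^2=\Big(\sum_{k<n}\xi_{k+1}\frac{(-t)^k}{k!}\Big)^2 .$$
Thus each $\alpha_j$ may be chosen as the square of any real polynomial of degree less than $n$.

*Choice of polynomials.* Let $\mathsf P_k$ be the Legendre polynomials on $[-1,1]$, with $\mathsf P_k(1)=1$. Put
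$$\Pi(t)=\frac1{\sqrt2\,n}\sum_{k<n}(2k+1)\,\mathsf P_k(1-t).$$
Orthogonality gives $\int_0^2\Pi^2=1$. Since $|\mathsf P_k'|\le k(k+1)/2$ on $[-1,1]$, we have $\mathsf P_k(1-t)\ge\frac12$ for $0\le t\le n^{-2}$ and $k<n$. Hence $\Pi^2\ge n^2/8$ on $[0,n^{-2}]$.

Fix $f\in C_c^\infty(1,2)$ with $0\le f\le2$ and $\int f=1$. For $0\le j<n^2$ set
$$I_j=\Big[\frac j{n^2},\frac{j+1}{n^2}\Big),\qquad\alpha_j(t)=\Pi\Big(t-\frac j{n^2}\Big)^2,\qquad g_j(t)=\int_t^\infty e^{-\int_t^s\alpha_j}f(s)\,ds .$$
Then $\alpha_jg_j-g_j'=f$. Each $g_j$ vanishes for $t\ge2$ and decays at least exponentially at $-\infty$. For $t\in I_j$ and $s\in(1,2)$ we have $\int_t^s\alpha_j\le1$. Therefore
$$\alpha_jg_j\ge\frac{n^2}{8e}\quad\text{on }I_j .$$

*The lower bound.* Let $1\le J\le n^2$, and let $t\in I_i$ with $i<J$. We have $|\cos\theta_i|\ge\frac12$ with probability $\frac23$. The terms with $j\ne i$ in the sum below add up to a symmetric variable independent of $\theta_i$. Consequently,
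$$P\Big(\Big|\sum_{j<J}\alpha_j(t)g_j(t)\cos\theta_j\Big|\ge\frac{n^2}{16e}\Big)\ge\frac13 .$$
Apply Lemma 10 to the functions $\eta(t/R)g_j(t)$ with $j<J$, and let $R\to\infty$. Since $\|f\|_p\le2$, we obtain
$$\frac{n^2}{16e}\Big(\frac J{3n^2}\Big)^{1/p}\le4M\,\Big\|\sum_{j<J}\cos\theta_j\Big\|_{L^p(P)} .$$

Taking $J=1$ gives $M\ge n^{2-2/p}/(192e)$. For $p\le2$, take $J=n^2$. The last norm is then at most the $L^2$ norm, which is at most $n$. This gives $M\ge n/(192e)$. Since $n\ge m/2$, the theorem follows. ∎

The operator $\mathcal K_m$ has $d=m$. So Theorem 2 also shows that the powers of $d$ in Theorem 3 and of $K$ in Theorem 4 cannot be lowered.
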